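\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Isometries of symmetric quasi-normed spaces]{Isometries of symmetric quasi-normed ideals and operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that every surjective linear isometry of a symmetric quasi-normed ideal $\mathcal C_E$ has the form $x\mapsto uxv$ or $x\mapsto ux^tv$ with unitary $u,v$, unless the quasi-norm is a multiple of the Hilbert--Schmidt norm on operators of finite rank. No convexity, completeness, separability or Fatou property is assumed. More generally, under the analogous restriction, every surjective isometry, linear or not, between symmetric quasi-normed spaces over infinite-dimensional semifinite von Neumann algebras (atomless, or atomic with atoms of equal trace) is a translate of a weighted real-linear Jordan $*$-isomorphism. Hermitian operators and surjective 2-local isometries of ideals are also described.
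\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be an infinite-dimensional complex Hilbert space and let $E\subset c_0$ be a symmetric sequence space with a norm or a quasi-norm. The compact operators $x$ whose sequence of singular values $s(x)$ lies in $E$ form an ideal $\mathcal C_E$, with $\|x\|_{\mathcal C_E}=\|s(x)\|_E$. For unitary $u,v$ the maps
\begin{equation}\label{e1}
V(x)=uxv,\qquad V(x)=ux^tv,
\end{equation}
where $x^t$ denotes transposition in a fixed orthonormal basis, are isometries of $\mathcal C_E$. For separable $\mathcal H$, Sourour \cite{So} proved that a minimal Banach ideal $\mathcal C_E\ne\mathcal C_2$ has no other surjective linear isometries. Aminov and Chilin \cite{AC} proved the same for perfect Banach ideals, that is, when $E$ has the Fatou property.

Later work concerns symmetric spaces over a semifinite von Neumann algebra which is atomless, or atomic with atoms of equal trace. Huang and Sukochev \cite{HS} described the surjective linear isometries of such spaces when the norm is order continuous. Fang, Guo, Huang and Sukochev \cite{FGHS} treated strongly symmetric Banach spaces with the Fatou property over $\sigma$-finite algebras. For complex Banach function spaces see \cite{Lu,Za}. Without convexity, the descriptions known to us concern particular families or require positivity of the isometry. The families include $L_p$-spaces \cite{Sh}, weak $L_p$-spaces and certain Marcinkiewicz ideals \cite{FGaHS,WL}. Isometries not assumed to be complex-linear were studied for matrix algebras in \cite{CLS}, and for self-adjoint parts of spaces with order continuous norm in \cite{GH}.

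In this paper we remove the assumptions of order continuity, Fatou property, convexity, completeness and linearity at once. Let $X,Y$ be symmetric quasi-normed spaces over infinite-dimensional algebras of the above kind. Suppose that one of the two quasi-norms is not a multiple of $\|\cdot\|_2$ on the bounded operators whose support has trace less than that of the identity. We prove (Theorem \ref{main}) that every surjective isometry $V\colon X\to Y$ is given by
$$
V(x)=V(0)+h\,u\,J(x),\qquad x\in X,
$$
where $h$ is positive and central, $u$ is unitary and $J$ is a real-linear Jordan $*$-isomorphism. For Banach spaces the hypothesis excludes only $L_2$. In particular, \eqref{e1} holds in every Banach symmetric ideal other than $\mathcal C_2$, and in every quasi-normed ideal whose quasi-norm is not a multiple of $\|\cdot\|_2$ on finite rank operators (Corollary \ref{ideals}). We do not consider the self-adjoint parts studied in \cite{GH}, nor the question of when $h$ must be a scalar over an algebra that is not a factor.

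Like Lumer \cite{Lu} and Sourour \cite{So}, we first determine the generators of one-parameter groups of isometries. The usual way of doing so relies on norming functionals, but our spaces may have no non-zero continuous functionals at all. We use only the fact that the generators form a Lie algebra (cf.\ \cite{Ro}), and show that a generator linking two disjoint corners of the space produces Euclidean rotations. For Banach spaces with a basis, this phenomenon is familiar from \cite{KW}.

\section{Preliminaries}

Throughout, $(\M,\tau)$ and $(\N,\nu)$ are infinite-dimensional von Neumann algebras with faithful normal semifinite traces. Each of them is either atomless, or atomic with all atoms of the same trace, which we normalize to be $1$. In the atomic case the identity $\one$ has infinite trace. We write $S(\M,\tau)$ and $LS(\M)$ for the algebras of $\tau$-measurable and locally measurable operators, $r(x)$ for the right support of $x$, and $\mu(x)\colon t\mapsto\mu_t(x)$ for its singular value function; see \cite{DPS,FK}. Recall that $\mu_{t+s}(x+y)\le\mu_t(x)+\mu_s(y)$. Put
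$$
\mathcal F=\{x\in\M:\tau(r(x))<\infty\},\qquad
\mathcal F_0=\{x\in\M:\tau(r(x))<\tau(\one)\}.
$$

A \emph{symmetric quasi-normed space} is a non-zero complex linear subspace $X\subset S(\M,\tau)$ with a quasi-norm $\|\cdot\|_X$ such that $y\in X$, $x\in S(\M,\tau)$ and $\mu(x)\le\mu(y)$ imply $x\in X$ and $\|x\|_X\le\|y\|_X$. The ideals $\mathcal C_E$ are examples, with $\M=\mathcal B(\mathcal H)$. Such a space contains $\mathcal F$, and
$$
\|x^*\|_X=\|x\|_X,\qquad \|axb\|_X\le\|a\|_\infty\|x\|_X\|b\|_\infty\quad(a,b\in\M).
$$
For a projection $q$ of finite trace and $x\in X$ we have
\begin{equation}\label{e2}
\mu_{\tau(q)}(x)\|q\|_X\le\|x\|_X;
\end{equation}
if $q$ is an atom, then even $\|x\|_\infty\|q\|_X\le\|x\|_X$. Thus convergence in $X$ implies convergence in measure, and uniform convergence in the atomic case.

We say that $X$ is \emph{of Hilbert type} if there is $c>0$ such that $\|x\|_X=c\|x\|_2$ for all $x\in\mathcal F_0$.

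\begin{proposition}\label{pH}
Let $X$ be complete and let its quasi-norm be a continuous function on $X$ (for example, let $X$ be a Banach space). If $X$ is of Hilbert type, then $X=L_2(\M,\tau)$ and $\|\cdot\|_X=c\|\cdot\|_2$.
\end{proposition}

\begin{proof}
If $x\in X$ and $q$ is a projection with $xq\in\mathcal F_0$, then $c\|xq\|_2\le\|x\|_X$. Taking the supremum over $q$ gives $X\subset L_2$. For $x\in L_2$ choose increasing projections $q_n$ with $\tau(q_n)<\tau(\one)$, $xq_n\in\M$ and $\|x-xq_n\|_2\to0$. Since $x(q_n-q_m)\in\mathcal F_0$, the sequence $xq_n$ converges in $X$, and its limit is $x$ by \eqref{e2}. Continuity gives $\|x\|_X=c\|x\|_2$.
\end{proof}

An \emph{isometry} is a map $V$ with $\|V(x)-V(y)\|=\|x-y\|$ for all $x,y$. The proof of the Mazur--Ulam theorem given by V\"ais\"al\"a and Nica (see \cite{Ni}) works for quasi-norms, and we recall it.

\begin{proposition}\label{pMU}
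If $V\colon X\to Y$ is a surjective isometry of quasi-normed spaces, then $V-V(0)$ is real-linear.
\end{proposition}

\begin{proof}
Fix $x,y\in X$ and put $d(V)=\|V(\frac{x+y}2)-\frac{V(x)+V(y)}2\|$. By the quasi-triangle inequality, $d$ is bounded on the set of isometries of $X$ onto itself. The map $V'(z)=V^{-1}(V(x)+V(y)-V(z))$ belongs to this set and interchanges $x$ and $y$, so $d(V')=2d(V)$. Iteration gives $d(V)=0$. A continuous map preserving midpoints is real-affine.
\end{proof}

For $a\in\M$ let $L_ax=ax$ and $R_ax=xa$, $x\in X$. Unless the contrary is stated, operators on $X$ are only assumed to be \emph{real}-linear. Commutants are taken in the algebra of all bounded real-linear operators.

\begin{proposition}\label{pC}
The algebras $L(\M)=\{L_a\}$ and $R(\M)=\{R_a\}$ are commutants of each other. The operator quasi-norms of $L_a$ and $R_a$ equal $\|a\|_\infty$.
\end{proposition}

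\begin{proof}
Let $A$ commute with $R(\M)$ and let $\|Ax\|_X\le C\|x\|_X$ for all $x$. For a projection $q$ of finite trace put $a_q=A(q)$. Then $a_qf=a_f$ for all projections $f\le q$. If $C'>C$ and $f=\chi_{(C',\infty)}(|a_q|)$, then $f\le q$ and
$$
C'\|f\|_X\le\|a_qf\|_X=\|A(f)\|_X\le C\|f\|_X,
$$
so $f=0$. Hence $\|a_q\|_\infty\le C$. A weak operator cluster point $a$ of the net $(a_q)$ satisfies $\|a\|_\infty\le C$ and $aq=a_q$ for all $q$. Therefore $A=L_a$ on $\mathcal F$.

If $x\in X$, then $(Ax-ax)q=A(xq)-axq=0$ for all projections $q$ of finite trace with $xq\in\M$. These projections have supremum $\one$, so $Ax=ax$. The assertions about $R_a$ follow by taking adjoints.
\end{proof}

By the Aoki--Rolewicz theorem \cite[Ch.~1]{KPR}, $\|\cdot\|_X$ is equivalent to an $\alpha$-norm $\tn{\cdot}$ for some $0<\alpha\le1$, that is, to a quasi-norm with $\tn{x+y}^\alpha\le\tn{x}^\alpha+\tn{y}^\alpha$. Let $\widehat X$ be the completion of $X$. Bounded operators on $X$ will be identified with their extensions to $\widehat X$. Since $\|\cdot\|_X$ need not be continuous, we work with the function
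$$
\rho(x)=\min\{\liminf_m\|x_m\|_X:\ x_m\in X,\ x_m\to x\},\qquad x\in\widehat X;
$$
the minimum is attained by a diagonal argument. This function is homogeneous, lower semicontinuous and equivalent to $\tn{\cdot}$, and $\rho\le\|\cdot\|_X$ on $X$. Surjective real-linear isometries preserve the functions $\rho$ of the corresponding spaces.

\section{Lie algebras of isometries in quasi-Banach spaces}

Let $Z$ be a real $\alpha$-Banach space. The bounded operators on $Z$ form a complete $\alpha$-normed algebra $\mathcal B(Z)$, in which inversion and the exponential series are continuous.

\begin{proposition}\label{pL}
Let $\mathcal R$ be a family of lower semicontinuous functions on $Z$, one of which is equivalent to $\tn{\cdot}$. Then
$$
\mathfrak l(Z,\mathcal R)=\{W\in\mathcal B(Z):\ \varphi\circ e^{tW}=\varphi\ \text{ for all }t\in\mathbb R,\ \varphi\in\mathcal R\}
$$
is a closed real Lie subalgebra of $\mathcal B(Z)$, and the operators $e^W$, $W\in\mathfrak l(Z,\mathcal R)$, are uniformly bounded.
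\end{proposition}

\begin{proof}
The invertible operators preserving every $\varphi\in\mathcal R$ form a bounded group $G$. If $g_m\in G$ and $g_m\to g$ with $g$ invertible, then lower semicontinuity gives $\varphi\circ g\le\varphi$ and $\varphi\circ g^{-1}\le\varphi$, so $g\in G$. In particular, $\mathfrak l(Z,\mathcal R)$ is closed.

If $W_m\to W$, then $(I+W_m/m)^m\to e^W$. Indeed, the terms of the binomial expansion converge and are dominated by $C^k/k!$, and $\sum_k(C^k/k!)^\alpha<\infty$. Consequently
$$
e^{S+T}=\lim_m(e^{S/m}e^{T/m})^m,\quad
e^{[S,T]}=\lim_m(e^{S/m}e^{T/m}e^{-S/m}e^{-T/m})^{m^2},
$$
and the assertion follows.
\end{proof}

The next theorem produces rotations. Its second step adapts the arcsine argument of Bonsall and Crabb \cite{BC}.

\begin{theorem}\label{rot}
Let $\mathfrak k\subset\mathcal B(Z)$ be a closed Lie subalgebra such that $\sup_{W\in\mathfrak k}\tn{e^W}<\infty$. Let $K,j\in\mathfrak k$ satisfy $j^2=-I$ and $jK=-Kj$. Let $Z_0$ be a closed subspace invariant under $K^2$, and let $y=Kz_0$ with $z_0\in Z_0$. Then there are $y'\in Z_0$ and $W_m\in\mathfrak k$ such that, for all $t\in\mathbb R$,
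$$
e^{tW_m}y\to y\cos t+y'\sin t,\qquad e^{tW_m}y'\to-y\sin t+y'\cos t .
$$
\end{theorem}

\begin{proof}
\emph{Step 1.} For odd $n$ we have
\begin{gather*}
[j,K^n]=2jK^n,\qquad [jK^n,K]=2jK^{n+1},\\
[jK^{n+1},K]=2jK^{n+2},\qquad [j,jK^{n+2}]=-2K^{n+2}.
\end{gather*}
Let $\mathcal O$ and $\mathcal E$ be the closed real spans of the odd and of the even positive powers of $K$, respectively. By induction, $\mathcal O\subset\mathfrak k$ and $j\mathcal E\subset\mathfrak k$. Both $\mathcal O$ and $j\mathcal E$ are stable under taking odd powers.

\emph{Step 2.} Put $\mathsf r(W)=\limsup_n\tn{W^n}^{1/n}$. If $\mathsf r(W)<1$, then by the Cauchy estimates $f\mapsto f(W)$ is a continuous homomorphism on the algebra of real power series converging in the unit disc, with the topology of locally uniform convergence. If in addition $W$ lies in $\mathcal O$ or in $j\mathcal E$, then $A=\operatorname{arsinh}W$ lies in the same space and $W=(e^A-e^{-A})/2$. So such operators $W$ are uniformly bounded. By homogeneity, and because $j$ commutes with $\mathcal E$ and $j^2=-I$, there is $C_1$ such that
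\begin{equation}\label{e3}
\tn{W}\le C_1\mathsf r(W),\qquad W\in\mathcal O\cup\mathcal E .
\end{equation}

\emph{Step 3.} For small $\varepsilon>0$ we have $\sinh(\varepsilon K)=KQ$, where $Q$ is invertible and $Q,Q^{-1}\in\mathbb RI+\mathcal E$. Fix such an $\varepsilon$. For a trigonometric polynomial $\psi(\theta)=\sum_{|k|\le d}c_ke^{ik\theta}$ with real coefficients put $\pi(\psi)=\sum c_ke^{k\varepsilon K}$. The polynomial $\psi^n$ has at most $2dn+1$ coefficients, each of modulus at most $\|\psi\|_\infty^n$, and the operators $e^{k\varepsilon K}$ are uniformly bounded. Hence $\mathsf r(\pi(\psi))\le\|\psi\|_\infty$.

If $\psi$ is odd, then $\pi(\psi)\in\mathcal O$. If $\psi$ is even, then $\pi(\psi)-\psi(0)I\in\mathcal E$. Thus \eqref{e3} gives $\tn{\pi(\psi)}\le C_2\|\psi\|_\infty$ for all $\psi$. So $\pi$ extends to a bounded unital homomorphism on the real algebra of continuous $2\pi$-periodic functions with $\psi(-\theta)=\overline{\psi(\theta)}$. It takes odd functions into $\mathcal O$ and even functions into $\mathbb RI+\mathcal E$.

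\emph{Step 4.} Let $z_1=Q^{-1}z_0\in Z_0$, so that $y=\pi(i\sin\theta)z_1$. Put
$$
y'=\pi(-|\sin\theta|)z_1\in Z_0,\qquad W_m=\pi(i\phi_m)\in\mathcal O,
$$
where $\phi_m(\theta)=\max\{-1,\min\{1,m\sin\theta\}\}$. Then $e^{tW_m}=\pi(e^{it\phi_m})$. Uniformly in $\theta$,
\begin{align*}
e^{it\phi_m}\,i\sin\theta&\to i\sin\theta\cos t-|\sin\theta|\sin t,\\
-e^{it\phi_m}|\sin\theta|&\to-i\sin\theta\sin t-|\sin\theta|\cos t .
\end{align*}
It remains to apply $\pi$ and evaluate at $z_1$.
\end{proof}

We also need a weak form of symmetry for $\rho$. It is obvious when $X$ is complete and its quasi-norm is continuous.

\begin{proposition}\label{pE}
Let $f$ be a projection and $y\in L_fR_f\widehat X$. Let $(e_k)_{k=1}^n$ and $(e_k')_{k=1}^n$ be two orthogonal families of subprojections of $\one-f$ with $\tau(e_k)=\tau(e_k')<\infty$, and let $\xi_k\ge0$. Then
$$
\rho\Big(y+\sum\xi_ke_k\Big)=\rho\Big(y+\sum\xi_ke_k'\Big).
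$$
\end{proposition}

\begin{proof}
We may assume that all $\xi_k>0$. Put $w=\sum\xi_ke_k$ and $w'=\sum\xi_ke'_k$. Choose $z_m\in X$ with $z_m\to y+w$ and $\|z_m\|_X\to\rho(y+w)$. Then $fz_mf\to y$ and $d_m=z_m-w-fz_mf\to0$. Take $\eta_m>0$ with $\eta_m\to0$ and $\|d_m\|_X/\eta_m\to0$, and put
$$
g_m=\chi_{(\eta_m,\infty)}(|d_m|)\vee\chi_{(\eta_m,\infty)}(|d_m^*|).
$$
Each of the two spectral projections has quasi-norm at most $\|d_m\|_X/\eta_m$, so $\|g_m\|_X\to0$. Let
$$
e_{k,m}=e_k\wedge(\one-g_m),\qquad s_m=\sum_ke_{k,m},\qquad w_m=\sum_k\xi_ke_{k,m}.
$$
Since $e_k-e_{k,m}\precsim g_m$, we have $\|e_k-e_{k,m}\|_X\to0$.

With respect to the projections $s_m$ and $f$,
$$
(s_m+f)z_m(s_m+f)=\begin{pmatrix}w_m+a_m&b_m\\ c_m&fz_mf\end{pmatrix},
$$
where $a_m,b_m,c_m$ are corners of $d_m$ of operator norm at most $\eta_m$. For large $m$, the element $w_m+a_m$ has an inverse $t_m$ in $s_m\M s_m$, and these inverses are uniformly bounded. Multiply the matrix on the left and on the right, respectively, by
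$$
\begin{pmatrix}w_mt_m&0\\-c_mt_m&f\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}s_m&-t_mb_m\\0&f\end{pmatrix}.
$$
Both factors have operator norm at most $1+o(1)$. The product is $w_m+y_m$, where $y_m=fz_mf-c_mt_mb_m\to y$. Thus $\|w_m+y_m\|_X\le(1+o(1))\|z_m\|_X$.

Choose projections $e'_{k,m}\le e_k'$ with $\tau(e'_{k,m})=\tau(e_{k,m})$, and put $w_m'=\sum\xi_ke'_{k,m}$. Then $w_m'\to w'$ in $X$ and $\mu(w_m'+y_m)=\mu(w_m+y_m)$. Hence $\rho(y+w')\le\rho(y+w)$, and equality follows by symmetry.
\end{proof}

\section{Hermitian operators in symmetric quasi-normed spaces}

Denote by $\mathfrak g(X)$ the set of bounded real-linear operators on $X$ whose extensions belong to $\mathfrak l(\widehat X,\{\rho\})$. By Proposition \ref{pL}, it is a real Lie algebra. It contains $L_a$ and $R_a$ whenever $a^*=-a$. Moreover,
\begin{equation}\label{e4}
V\mathfrak g(X)V^{-1}=\mathfrak g(Y)
\end{equation}
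for every surjective real-linear isometry $V\colon X\to Y$. Since multiplication by $i$ is an isometry, the complex-linear and conjugate-linear parts $\frac12(T\pm iTi^{-1})$ of any $T\in\mathfrak g(X)$ also belong to $\mathfrak g(X)$.

\begin{theorem}\label{corner}
Let $T\in\mathfrak g(X)$ and let $p_1,p_2,q_1,q_2\in\M$ be projections with $p_1p_2=q_1q_2=0$. Put $P_k=L_{p_k}R_{q_k}$. If $P_1TP_2\ne0$, then $X$ is of Hilbert type.
\end{theorem}

\begin{proof}
We may assume that $T$ is complex-linear or conjugate-linear. The changes of $T$ made below preserve this property.

\emph{Step 1: a Lie algebra on two corners.} Put $p_3=\one-p_1-p_2$, $q_3=\one-q_1-q_2$, $Z=(P_1+P_2)\widehat X$ and
$$
\mathfrak k=\mathfrak l\big(Z,\{z\mapsto\rho(x+z):x\in p_3Xq_3\}\big).
$$
If an element of $\mathfrak g(X)$ vanishes on $p_3Xq_3$ and leaves $Z$ invariant, then its restriction to $Z$ lies in $\mathfrak k$. Applying this to $L_{ip_1}$ and $L_{ip_2}$, we get $iP_1,iP_2\in\mathfrak k$.

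For $\varepsilon,\sigma\in\{\pm1\}^3$ let $g_{\varepsilon\sigma}(x)=(\sum\varepsilon_kp_k)x(\sum\sigma_lq_l)$; this is an involutive isometry. By \eqref{e4}, $\mathfrak g(X)$ contains
\begin{multline*}
2^{-6}\sum_{\varepsilon,\sigma}\varepsilon_1\varepsilon_2\sigma_1\sigma_2\,g_{\varepsilon\sigma}Tg_{\varepsilon\sigma}
=P_1TP_2+P_2TP_1\\+L_{p_1}R_{q_2}TL_{p_2}R_{q_1}+L_{p_2}R_{q_1}TL_{p_1}R_{q_2}.
\end{multline*}
Therefore
$$
K=(P_1TP_2+P_2TP_1)|_Z\in\mathfrak k .
$$
If one of the two summands is zero, then $K^2=0$, and boundedness of $e^{tK}=I+tK$ gives $K=0$. So
\begin{equation}\label{e5}
P_1TP_2\ne0\iff P_2TP_1\ne0 .
\end{equation}
This step applies to any element of $\mathfrak g(X)$ and any projections as in the statement.

\emph{Step 2: shrinking the corners.} Fix $0<\eta<\tau(\one)$; in the atomic case take $\eta=3$. By \eqref{e5} the range of $P_2TP_1$ contains some non-zero $x\in p_2Xq_2$. Choose a projection $q\le q_2$ with $\tau(q)<\eta/2$ and $xq\ne0$, and let $p\le p_2$ be the left support of $xq$. Then $L_pR_qTP_1\ne0$. Using \eqref{e5} again, we may replace $p_2,q_2$ by $p,q$. Thus we assume that $\tau(p_2),\tau(q_2)<\eta/2$.

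Take $z_0\in P_2X$ with $y_0=P_1Tz_0\ne0$, and let $y_0=v|y_0|$ be the polar decomposition. Fix $\beta>0$ and a non-zero projection $e_0\le\chi_{[\beta,\infty)}(|y_0|)$ with $\tau(e_0)<\tau(\one)-\eta$. In the atomic case let $e_0$ be an atom and put $\delta=1$. In the atomless case let $\delta=\tau(e_0)/k$, where $k\in\mathbb N$ is arbitrary. Choose a projection $e\le e_0$ with $\tau(e)=\delta$.

There is $b\in q_1\M q_1$ with $y_0b=ve$. It is a real linear combination of unitaries $u$ of $q_1\M q_1$. Conjugation of $T$ by $R_{u+\one-q_1}$ replaces $P_1TP_2$ by $R_uP_1TP_2$. Passing to a real linear combination of such conjugates, we may assume that $P_1Tz_0=ve$.

As $e$ is finite, there is a unitary $u\in\M$ with $uve=e$. Replace $T,p_1,p_2,z_0$ by $L_uTL_u^{-1},up_1u^*,up_2u^*,uz_0$. Now $P_1Tz_0=e$, so $e\le p_1\wedge q_1$, and we may finally replace both $p_1$ and $q_1$ by $e$. The projection $f=p_2\vee q_2$ is orthogonal to $e$, and $\tau(f)<\eta$.

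\emph{Step 3: rotations.} Let $Z,\mathfrak k,K$ be as in Step 1 for the new data. Put $j=i(P_1-P_2)$ if $T$ is complex-linear, and $j=i(P_1+P_2)$ if $T$ is conjugate-linear. In both cases $j\in\mathfrak k$, $j^2=-I$ and $jK=-Kj$ on $Z$. Also $Kz_0=e$. Apply Theorem \ref{rot} with $Z_0=P_2\widehat X$, obtaining $y'\in L_fR_f\widehat X$ and $W_m\in\mathfrak k$.

Put $g=\one-e-f$, so that $gXg\subset p_3Xq_3$. For $x\in gXg$ and $(\xi_1,\xi_2)\in\mathbb R^2$ we have
$$
\rho\big(x+e^{tW_m}(\xi_1e+\xi_2y')\big)=\rho(x+\xi_1e+\xi_2y').
$$
By lower semicontinuity, no rotation of the vector $(\xi_1,\xi_2)$ increases the right-hand side. Since rotations are invertible,
\begin{equation}\label{e6}
\rho(x+\xi_1e+\xi_2y')\ \text{ depends only on $x$ and }\xi_1^2+\xi_2^2 .
\end{equation}

Let $n\delta\le\tau(\one)-\eta$. For $\xi\in[0,\infty)^n$ and orthogonal projections $e_1,\dots,e_n$ of trace $\delta$, put $N(\xi)=\rho(\sum\xi_le_l)$. By Proposition \ref{pE}, $N$ does not depend on the choice of the projections, and hence is symmetric. We may take $e_1=e$ and $e_2,\dots,e_n\le g$. With $x=\sum_{l\ge3}\xi_le_l$, we use \eqref{e6}, then Proposition \ref{pE}, then \eqref{e6} again:
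\begin{align*}
N(\xi)&=\rho(x+\xi_2e_2+\xi_1y')=\rho(x+\xi_2e+\xi_1y')\\
&=\rho\big(x+(\xi_1^2+\xi_2^2)^{1/2}e\big).
\end{align*}
By induction, $N(\xi)=\rho(e)(\sum\xi_l^2)^{1/2}$. In particular $\rho(e_0)=\rho(e)(\tau(e_0)/\delta)^{1/2}$. Therefore
\begin{equation}\label{e7}
\rho(w)=c\|w\|_2\quad\text{for }w=\sum_{l=1}^n\xi_le_l,\quad n\delta\le\tau(\one)-\eta,
\end{equation}
where $c=\rho(e_0)\tau(e_0)^{-1/2}>0$ does not depend on $\delta$.

\emph{Step 4: return to the quasi-norm.} Let $x\in\M$ and $\ell=\tau(r(x))<\tau(\one)-\eta$.

In the atomic case put $w^-=|x|$ and $w^+=|x|+\gamma r(x)$ with $\gamma>0$. Every $z\in X$ close enough to $w^+$ satisfies $\|z-w^+\|_\infty\le\gamma$, whence $\mu(z)\ge\mu(x)$.

In the atomless case let $n=\lceil\ell/\delta\rceil$, with $\delta$ so small that $(n+1)\delta\le\tau(\one)-\eta$. Let $w^-$ and $w^+$ be elements as in \eqref{e7} with coefficients
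\begin{gather*}
\mu_\delta(x),\ \mu_{2\delta}(x),\ \dots,\ \mu_{n\delta}(x)\qquad\text{and}\\
\mu_0(x)+\delta,\ \mu_0(x)+\delta,\ \mu_\delta(x)+\delta,\ \dots,\ \mu_{(n-1)\delta}(x)+\delta,
\end{gather*}
respectively. Then $\mu(w^-)\le\mu(x)$, and $\mu_{t+\delta}(w^+)\ge\mu_t(x)+\delta$ for $t<\ell$. By \eqref{e2}, every $z\in X$ close enough to $w^+$ satisfies $\mu_\delta(w^+-z)\le\delta$, whence again $\mu(z)\ge\mu(x)$.

In both cases we obtain
$$
c\|w^-\|_2=\rho(w^-)\le\|w^-\|_X\le\|x\|_X\le\rho(w^+)=c\|w^+\|_2 .
$$
Letting $\gamma\to0$, respectively $\delta\to0$, gives $\|x\|_X=c\|x\|_2$. If $\tau(\one)=\infty$, the proof is complete. Otherwise let $\eta\to0$. The sets of admissible $x$ increase to $\mathcal F_0$, so $c$ does not depend on $\eta$.
\end{proof}

\begin{theorem}\label{herm}
If $X$ is not of Hilbert type, then
$$
\mathfrak g(X)=\{L_a+R_b:\ a,b\in\M,\ a^*=-a,\ b^*=-b\}.
$$
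In particular, if $X$ is complete, every bounded complex-linear $T$ such that all $e^{itT}$, $t\in\mathbb R$, are isometries (a Hermitian operator) has the form $T(x)=ax+xb$ with self-adjoint $a,b\in\M$.
\end{theorem}

\begin{proof}
Let $T\in\mathfrak g(X)$. For projections $p,q$, the operator $[[T,L_p],R_q]$ is a signed sum of the four operators $L_{p'}R_{q'}TL_{\one-p'}R_{\one-q'}$ with $p'\in\{p,\one-p\}$ and $q'\in\{q,\one-q\}$. By Theorem \ref{corner},
\begin{equation}\label{e8}
[[T,L_p],R_q]=0 .
\end{equation}
The same theorem, with $p_k=q_k$ central, shows that $T$ commutes with central projections.

Suppose first that $T$ is conjugate-linear; we claim that $T=0$. Let $s$ range over the sums of two orthogonal equivalent projections, and let $z_0=\one-\bigvee s$. Then $z_0$ is central and $z_0\M$ is abelian. Let $D$ be a conjugate-linear operator commuting with $R_q$ for all projections $q$. Each $s$ is the unit of a copy of $M_2(\mathbb C)$ in $\M$. The three Pauli matrices in this copy are differences of projections, and their product is $is$. So $D$ commutes with $R_{is}$. But also $DR_{is}=-R_{is}D$, so $R_sD=0$. Hence $D=z_0D$. The same holds with $L_q$ in place of $R_q$.

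By \eqref{e8} this applies to $D=[T,L_p]$ and gives $[T,L_p]=[T,L_{z_0p}]=0$, because $z_0p$ is central. It therefore applies to $T$ itself, and $T=z_0T$. Now the complex-linear map $x\mapsto T(x^*)$ commutes with all $R_q$, and hence with $R(\M)$. By Proposition \ref{pC}, $T(x)=cx^*$ with $c\in z_0\M$. Then $T^2=L_{|c|^2}$, so the operators $\cosh(tT)=L_{\cosh(t|c|)}$ are uniformly bounded only if $c=0$. This proves the claim.

Thus every $T\in\mathfrak g(X)$ is complex-linear. By linearity and continuity, \eqref{e8} holds with arbitrary elements of $\M$ in place of $p,q$. Proposition \ref{pC} gives $[T,L_a]=L_{\Delta(a)}$, where $\Delta$ is a derivation of $\M$. Every derivation of a von Neumann algebra is inner \cite[Theorem 4.1.6]{Sa}, say $\Delta(a)=[c,a]$. Then $T-L_c$ commutes with $L(\M)$, so $T=L_c+R_d$ for some $d\in\M$.

Subtracting the skew-adjoint parts of $c$ and $d$, we obtain $T_0=L_a+R_b\in\mathfrak g(X)$ with self-adjoint $a,b$. It remains to show that $T_0=0$. Let $p=\chi_{[\lambda,\infty)}(a)$ and $q=\chi_{[\lambda',\infty)}(b)$, where $\lambda+\lambda'>0$. For $x\in pXq$ and $t>0$,
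$$
\|x\|_X\le e^{-t(\lambda+\lambda')}\|e^{tT_0}x\|_X,
$$
so $pXq=0$. Hence $L_pR_q=0$ on $L_2(\M,\tau)$. By the spectral theorem for the commuting pair $L_a,R_b$, we have $L_a+R_b\le0$ on $L_2$. The same argument applies to $-T_0$. So $ax+xb=0$ for $x\in\mathcal F$, and therefore for all $x\in\M$. This means that $a=-b$ is central, and $T_0=0$.
\end{proof}

\section{Isometries of symmetric quasi-normed spaces and ideals}

By a \emph{real Jordan $*$-isomorphism} we mean a real-linear $*$-preserving bijection $J\colon\M\to\N$ such that, for some central projection $z\in\N$, the map $zJ$ is multiplicative and $(\one-z)J$ is anti-multiplicative. The element $J(i\one)$ is central with square $-\one$. So $J$ is a direct sum of linear or conjugate-linear $*$-isomorphisms and $*$-anti-isomorphisms, and it extends canonically to a bijection $LS(\M)\to LS(\N)$.

\begin{theorem}\label{main}
Let $X\subset S(\M,\tau)$ and $Y\subset S(\N,\nu)$ be symmetric quasi-normed spaces, at least one of which is not of Hilbert type. Let $V\colon X\to Y$ be a surjective isometry. Then there are a real Jordan $*$-isomorphism $J\colon\M\to\N$, a unitary $u\in\N$ and a positive injective operator $h$ affiliated with the centre of $\N$ such that
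\begin{equation}\label{e9}
V(x)=V(0)+h\,u\,J(x)\quad\text{for all }x\in X .
\end{equation}
If $V$ is complex-linear, then so is $J$.
\end{theorem}

\begin{proof}
By Proposition \ref{pMU}, we may assume that $V$ is real-linear. A unitary factor on the right of $J(x)$ can be moved to the left by composing $J$ with an inner automorphism. Hence the class of real-linear maps \eqref{e9} is stable under inversion, and we may assume that $Y$ is not of Hilbert type. Put
$$
\mathcal L=VL(\M)V^{-1},\qquad \mathcal R=VR(\M)V^{-1}.
$$
By Proposition \ref{pC}, these real algebras are commutants of each other.

\emph{Step 1: $\mathcal L,\mathcal R\subset L(\N)+R(\N)$.} By \eqref{e4} and Theorem \ref{herm}, for skew-adjoint $a$ the operators $VL_aV^{-1}$ and $VR_aV^{-1}$ belong to $L(\N)+R(\N)$, and so commute with $i$. Skew-adjoint elements generate $\M$ as a real algebra. Therefore $V^{-1}iV$ commutes with $L(\M)$ and $R(\M)$. It follows that $V^{-1}iV=L_\omega$, where $\omega$ is central and $\omega^2=-\one$; in particular $\omega^*=-\omega$. For self-adjoint $a$, the element $\omega a$ is skew-adjoint and
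$$
VL_aV^{-1}=-i\,VL_{\omega a}V^{-1}\in L(\N)+R(\N).
$$
The same argument applies to $R_a$.

\emph{Step 2: separating left from right.} For $c\in\N$ let $z(c)$ be the supremum of the central supports of all commutators $[c,a]$, $a\in\N$. Then $(\one-z(c))c$ is central. Let $L_c+R_d\in\mathcal L$. Its square lies in $\mathcal L$, so $L_cR_d\in L(\N)+R(\N)$. Taking commutators with $L_a$ and then with $R_b$ gives
\begin{equation}\label{e10}
[c,a]\,y\,[d,b]=0\qquad(a,b\in\N)
\end{equation}
for all $y\in Y$, and hence for all $y\in\N$. Thus $z(c)z(d)=0$.

If also $L_{c'}+R_{d'}\in\mathcal L$, then \eqref{e10} applied to the sum gives
$$
[c,a]y[d',b]+[c',a]y[d,b]=0 .
$$
Multiplication by $z(c)$ removes the second term and leaves the first unchanged, so $z(c)z(d')=0$. Let $z$ be the supremum of $z(c)$ over all $L_c+R_d\in\mathcal L$. Then $(\one-z)c$ and $zd$ are always central, which means that
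\begin{equation}\label{e11}
z\mathcal L\subset L(\N),\qquad(\one-z)\mathcal L\subset R(\N).
\end{equation}

The map $\Sigma(y)=zy+(\one-z)y^*$ preserves $\mu$, and so is a real-linear isometric involution of $Y$. Composition with $\Sigma$ preserves the class of maps \eqref{e9}. Replacing $V$ by $\Sigma V$, we may therefore assume that $\mathcal L\subset L(\N)$. Taking commutants gives $\mathcal R\supset R(\N)$.

The argument leading to \eqref{e11} also applies to $\mathcal R$, with some central projection $z'$. Then $z'R(\N)\subset L(\N)$, so $z'\N$ is abelian and $z'L(\N)=z'R(\N)$. Hence $\mathcal R=R(\N)$, and consequently $\mathcal L=L(\N)$. We have obtained isomorphisms of real algebras $\Phi,\Psi\colon\M\to\N$ with
\begin{equation}\label{e12}
V(axb)=\Phi(a)V(x)\Psi(b),\qquad a,b\in\M,\ x\in X .
\end{equation}
They are isometric by Proposition \ref{pC}, so they take unitaries to unitaries. Since $\M$ is the real span of its unitaries, $\Phi$ and $\Psi$ preserve adjoints.

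\emph{Step 3: the weight.} For a projection $q\in\M$ of finite trace put $y_q=V(q)$. By \eqref{e12}, $y_q=\Phi(q)y_q\Psi(q)$ and
$$
\Phi(a)y_q=V(a)=y_q\Psi(a),\qquad a\in q\M q .
$$
Hence $h_q=|y_q^*|$ is affiliated with the centre of $\Phi(q)\N\Phi(q)$. Since $V$ is injective, the left and right supports of $y_q$ are $\Phi(q)$ and $\Psi(q)$. Write the polar decomposition as $y_q=h_qv_q$. For a projection $f\le q$ we have $y_f=\Phi(f)y_q$, so
$$
h_f=\Phi(f)h_q,\qquad v_f=\Phi(f)v_q=v_q\Psi(f).
$$
As $\Phi(q)\uparrow\one$ and $\Psi(q)\uparrow\one$, the net $(v_q)$ converges strongly to a unitary $u\in\N$ with $v_q=\Phi(q)u=u\Psi(q)$.

Let $z_q$ be the central support of $\Phi(q)$. Multiplication by $\Phi(q)$ maps the centre of $z_q\N$ isomorphically onto the centre of $\Phi(q)\N\Phi(q)$. So $h_q=\tilde h_q\Phi(q)$ for a unique positive $\tilde h_q$ affiliated with the centre of $z_q\N$, and $\tilde h_q$ has support $z_q$. Uniqueness gives $\tilde h_f=z_f\tilde h_q$ for $f\le q$. Since $z_q\uparrow\one$, there is a positive injective $h$, affiliated with the centre of $\N$, such that $hz_q=\tilde h_q$ for all $q$. Thus $V(q)=h\Phi(q)u$.

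Finally, let $x\in X$ and let $q$ be a projection of finite trace with $xq\in\M$. In $LS(\N)$ we have
$$
V(x)\Psi(q)=V(xq)=\Phi(xq)V(q)=h\Phi(x)\Phi(q)u=h\Phi(x)u\Psi(q).
$$
These projections $\Psi(q)$ have supremum $\one$, so $V(x)=h\Phi(x)u$, which is of the form \eqref{e9}. If the original map $V$ is complex-linear, then \eqref{e9} shows that $J$ is complex-linear on $\mathcal F$, and hence on $\M$.
\end{proof}

For ideals the description is complete. We write $\bar x=(x^*)^t$.

\begin{corollary}\label{ideals}
Let $E,F\subset c_0$ be symmetric quasi-normed sequence spaces, and suppose that $\|\cdot\|_E$ is not a multiple of $\|\cdot\|_2$ on finitely supported sequences. (This holds for every Banach space $E$ other than $l_2$ with a multiple of its usual norm.) A surjective isometry $V\colon\mathcal C_E\to\mathcal C_F$ exists if and only if $E=F$ as sets and $\|\cdot\|_E=\lambda\|\cdot\|_F$ for some $\lambda>0$. In that case the surjective isometries are exactly the maps $V$ for which $V-V(0)$ is one of
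$$
x\mapsto\lambda uxv,\quad x\mapsto\lambda ux^tv,\quad x\mapsto\lambda u\bar xv,\quad x\mapsto\lambda ux^*v
$$
with unitary $u,v$. In particular, every surjective complex-linear isometry of $\mathcal C_E$ has the form \eqref{e1}.
\end{corollary}

\begin{proof}
The statement in parentheses is Proposition \ref{pH} for $\M=l_\infty$. Apply Theorem \ref{main} with $\M=\N=\mathcal B(\mathcal H)$. The centre is trivial, so $h=\lambda\one$. One of the maps $J(x)$, $J(x^t)$, $J(\bar x)$, $J(x^*)$ is a linear $*$-automorphism of $\mathcal B(\mathcal H)$, and is therefore inner. This gives the four forms. Each of them multiplies singular values by $\lambda$, and the remaining assertions follow.
\end{proof}

For general quasi-norms the hypothesis cannot be weakened to ``$\|\cdot\|_E$ is not a multiple of $\|\cdot\|_2$''. On $\mathcal C_2$, put $\|x\|=\|x\|_2$ if $x$ has finite rank and $\|x\|=2\|x\|_2$ otherwise. This is a complete symmetric quasi-norm. The map interchanging the matrix entries $(1,2)$ and $(2,2)$ is a surjective linear isometry for it, but does not preserve rank.

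We finish with 2-local isometries. A map $V\colon\mathcal C_E\to\mathcal C_E$ is a \emph{2-local isometry} if on each pair of points it agrees with some surjective complex-linear isometry. The next theorem was proved for minimal Banach ideals by Moln\'ar \cite{Mo}, whose trace argument we use, and for perfect ones in \cite{AC}.

\begin{theorem}\label{local}
Let $E$ be as in Corollary \ref{ideals}. Then every surjective 2-local isometry $V$ of $\mathcal C_E$ is linear, and hence has the form \eqref{e1}.
\end{theorem}

\begin{proof}
By Corollary \ref{ideals}, $V$ preserves the quasi-norm and the rank, and
$$
\operatorname{tr}(V(x)V(y)^*)=\operatorname{tr}(xy^*)
$$
for all $x\in\mathcal C_E$ and all $y$ of finite rank. Since $V$ is surjective, $V(y)$ runs through all finite rank operators. The right-hand side is linear in $x$, and finite rank operators separate the points of $\mathcal C_E$ under the trace pairing. Hence $V$ is linear.
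\end{proof}

\end{document}
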